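\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{problem*}{Problem}

\begin{document}

\title[Non-convergence of Gibbs states]{A short proof of non-convergence of Gibbs states at zero temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chazottes and Hochman proved that for some subshift $X\subseteq\{0,1\}^{\mathbb N}$ the Gibbs measures of the potential $-d(\cdot,X)$ have no zero-temperature limit. We prove this with an explicit countable subshift and two elementary entropy estimates. By a separate argument we also prove their non-convergence theorem for finite-range interactions on $\{0,1\}^{\mathbb Z^d}$, for all $d\ge2$, without Turing machines or aperiodic tilings.
\end{abstract}

\maketitle

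\section{Introduction}

\subsection{Background}

When a lattice system is cooled, its equilibrium states approach the set of ground states. They need not approach any particular ground state, and the aim of this note is to show this as simply as possible.

Let $\varphi$ be a continuous function, or potential, on $\{0,1\}^{\mathbb N}$ or $\{0,1\}^{\mathbb Z^d}$. An \emph{equilibrium state} at inverse temperature $\beta>0$ is a maximizer of
\[
P_\beta(\nu)=h(\nu)+\beta\int\varphi\,d\nu
\]
among shift-invariant probability measures, where $h$ is the entropy per site. Logarithms are in base $2$; another base only rescales $\beta$. Limits of measures are weak-$*$ limits.

For a Lipschitz potential on $\{0,1\}^{\mathbb N}$, the Gibbs measure $\mu_{\beta\varphi}$ is the unique equilibrium state \cite[Theorem 1.22]{Bowen}. We use nothing about it except that it maximizes $P_\beta$.

\subsection{The one-dimensional case}

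Let $\mathbb N=\{0,1,2,\ldots\}$, and give $\{0,1\}^{\mathbb N}$ the metric $d(x,y)=2^{-\min\{i\,:\,x_i\ne y_i\}}$. A subshift is a nonempty closed shift-invariant set.

For locally constant $\varphi$, Br\'emont \cite{Bremont} showed that $\mu_{\beta\varphi}$ converges as $\beta\to+\infty$; see \cite{JP} for an elementary proof. Van Enter and Ruszel \cite{vER} found non-convergence for spins in the circle. For a finite alphabet it was discovered by Chazottes and Hochman, whose main theorem is the following.

\begin{thm}[{\cite[Theorem 1.1]{CH}}]\label{thm:main}
There is a subshift $X\subseteq\{0,1\}^{\mathbb N}$ such that the Gibbs measures $\mu_{\beta\varphi}$ of the Lipschitz potential $\varphi(y)=-d(y,X)$ have no limit as $\beta\to+\infty$.
\end{thm}

The proof in \cite{CH} builds $X$ from a recursive hierarchy of blocks, with parameters required to grow fast enough. It parses typical sequences into these blocks, and bounds the entropy with the ergodic and Shannon--McMillan theorems.

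Two later constructions give non-convergence for other Lipschitz potentials. Coronel and Rivera-Letelier \cite{CRL} obtain theirs by a qualitative argument, through an infinite sequence of perturbations. Bissacot, Garibaldi and Thieullen \cite{BGT} solve the eigenvalue problem of the transfer operator for a class of double-well potentials; their divergent examples vanish on $[00]\cup[11]$, so they are not distances to subshifts. Both papers contain examples that oscillate between the fixed points $0^\infty$ and $1^\infty$, as ours does.

We keep the mechanism of \cite{CH}: two phases take turns in having more blocks, and a test measure shows that the Gibbs measure must follow the richer one. The simplification comes from making $X$ a union of independent pieces, one for each scale. Nothing is then defined recursively, nothing has to be parsed, and all parameters are explicit. The entropy is estimated on a single block, and no ergodic theorem, transfer operator or perturbation argument is needed.

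\subsection{The multi-dimensional case}

In higher dimensions a finite range of interaction no longer forces convergence.

\begin{thm}\label{thm:multi}
For every $d\ge2$ there is a locally constant potential on $\{0,1\}^{\mathbb Z^d}$ such that, however an equilibrium state $\mu_\beta$ is chosen for each $\beta>0$, the family $(\mu_\beta)$ has no limit as $\beta\to+\infty$.
\end{thm}

For $d\ge3$ this is \cite[Theorem 1.2]{CH}. The case $d=2$ is due to Chazottes and Shinoda \cite{CS} and to Barbieri, Bissacot, Dalle Vedove and Thieullen \cite{BBDT}; Gayral, Sablik and Taati \cite{GST} went on to study which sets of accumulation points occur. These proofs run Turing machines inside shifts of finite type. Ours uses only a particle bouncing between two walls.

We define $X$ in section \ref{sec:construction} and prove theorem \ref{thm:main} in section \ref{sec:analysis}. Section \ref{sec:remarks} records some variations. Theorem \ref{thm:multi} is proved in section \ref{sec:multi}, which is independent of the others.

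\section{Construction of $X$}\label{sec:construction}

For $k\ge0$ put $n_k=2^{2^k}$, so that $n_{k+1}=n_k^2$, and let $a_k\in\{0,1\}$ be the parity of $k$. Let $X_k$ be the set of sequences that
\begin{quote}
\emph{equal $a_k$ except in at most $2n_k$ places, these places being all congruent modulo $n_k$.}
\end{quote}
Each $X_k$ is shift-invariant, so
\[
X=\overline{\bigcup_{k\ge0}X_k}
\]
is a subshift. Let $\varphi(y)=-d(y,X)$.

\section{Analysis of the zero-temperature limit}\label{sec:analysis}

Fix $k\ge1$ and write
\[
n=n_k,\qquad L=n^2,\qquad \beta=\beta_k=2^L.
\]
Split $\{0,1\}^L$ into three classes: the set $A$ of initial blocks of points of $X_k$, the set $B$ of all other initial blocks of points of $X$, and the remainder $C$. We write $\mu(A)$ for the $\mu$-probability that the initial $L$-block lies in $A$, and likewise for $B$ and $C$. We have
\begin{equation}\label{eq:count}
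|A|\le n2^n,\qquad |B|\le M:=2(L+1)^{2\sqrt n}.
\end{equation}
Indeed, a block of $A$ is specified by a residue class modulo $n$ and the $n$ symbols in that class. A block of $B$ comes from some $X_j$ with $j\ne k$. It differs from a constant block in at most $2n_j\le2\sqrt n$ places if $j<k$, and in at most one place if $j>k$, since then $n_j\ge L$.

\begin{lem}\label{lem:lower}
Some invariant measure $\nu$ satisfies $L\,P_\beta(\nu)\ge n-1$.
\end{lem}

\begin{proof}
Choose a residue class modulo $n$ uniformly at random, fill it with independent fair bits, and put $a_k$ everywhere else. The law $\nu$ of the resulting sequence $y$ is invariant, and $h(\nu)\ge1/n$. The class has $2n$ sites in $[0,2L)$, so $y$ agrees on this interval with a point of $X_k$, and $d(y,X)\le2^{-2L}$. Hence $L\,P_\beta(\nu)\ge n-L2^{-L}\ge n-1$.
\end{proof}

\begin{lem}\label{lem:upper}
Every invariant measure $\mu$ satisfies $L\,P_\beta(\mu)\le n\,\mu(A)+\log(3nM)$.
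\end{lem}

\begin{proof}
By subadditivity, $L\,h(\mu)$ is at most the Shannon entropy of the initial $L$-block. Revealing first the class of this block, and then the block itself, we get from \eqref{eq:count} that
\[
L\,h(\mu)\le\log3+\mu(A)\log(n2^n)+\mu(B)\log M+\mu(C)L.
\]
If $y$ begins with a block of $C$ then $d(y,X)\ge2^{-L}=1/\beta$. Therefore
\[
L\beta\int\varphi\,d\mu\le-\mu(C)L.
\]
Adding the two inequalities proves the lemma.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
The measure $\mu_k=\mu_{\beta_k\varphi}$ maximizes $P_{\beta_k}$, so the two lemmas give
\[
\mu_k(A)\ge1-\frac{1+\log(3nM)}{n}=1-O\Big(\frac{\log n}{\sqrt n}\Big).
\]
The symbol $a_k$ has frequency at least $1-1/n$ in each block of $A$. By invariance, the cylinder $[a_k]=\{x:x_0=a_k\}$ therefore satisfies
\[
\mu_k([a_k])\ge(1-1/n)\,\mu_k(A)\longrightarrow1\qquad(k\to\infty).
\]
Thus $\mu_{\beta_k\varphi}([0])$ tends to $1$ along even $k$ and to $0$ along odd $k$.
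\end{proof}

\section{Remarks}\label{sec:remarks}

\subsection{Dynamics of $X$}

Taking the closure in the definition of $X$ adds no points. Each $X_k$ is closed, and a limit of points of $X_k$ with $k\to\infty$ is constant except in at most one place, so it lies in $X_0\cup X_1$. Hence $X$ is countable, and its only ergodic measures are the point masses at $0^\infty$ and $1^\infty$. The subshift of \cite{CH} has the additional feature of being minimal, which ours does not share.

\subsection{Other potentials}

The proof shows that $\mu_k([a_k])\to1$ for any choice of the symbols $a_k$, so it gives uncountably many examples. It also applies to every Lipschitz $\psi$ with
\[
-c'\,d(\cdot,X)\le\psi\le-c\,d(\cdot,X),\qquad 0<c\le c'.
\]
With $\beta=2^L/c$, lemma \ref{lem:upper} is unchanged, and lemma \ref{lem:lower} holds as soon as $(c'/c)L2^{-L}\le1$. In particular the normalization of the metric does not matter.

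\subsection{Other shift spaces}

It is noted in \cite{CH} that theorem \ref{thm:main} extends to one-sided and two-sided mixing shifts of finite type. Here are the changes needed in our proof. Such a shift, over an alphabet $F$ and with more than one point, has two distinct words $v,v'$ of equal length that can be concatenated freely. The words $u_0=vv$ and $u_1=vv'$ have a common length $r$ and generate different periodic orbits. Apply the substitution $a\mapsto u_a$ to the sets $X_k$, or to their two-sided versions, and take all shifts.

Use blocks on the window $\{|i|<R\}$, with $R=rn^2$ in the one-sided case and $R=rn^2/2$ in the two-sided case, and let $\beta=2^R\log|F|$. Then $\log|A|\le n+o(n)$ and $\log|B|=o(n)$. The test measure has entropy $1/(rn)$ and lives within distance $O(2^{-2R})$ of the subshift. As before $\mu_k(A)\to1$, so the Gibbs measures oscillate between the two periodic orbits.

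\section{The multidimensional case}\label{sec:multi}

The model consists of vertical strips, each containing the trajectory of a bouncing particle. In every row a strip earns one bit of entropy, and it pays one unit of energy whenever its particle turns at the left wall. For strips of width $n$ the balance per cell is
\[
\frac1n\Big(1-\frac{\beta}{2n}\Big),
\]
which is largest at $n=\beta$. Each strip displays the parity of its width, and this parity will oscillate as $\beta$ grows. Enforcing the space-time diagram of an automaton by local rules is a standard device. Producing entropy by free bits at marked sites is borrowed from \cite{HM,CH}.

\subsection{A bouncing particle}

A particle occupies one of the cells $1,\ldots,n$ and points left or right. At each step it advances one cell, or turns around if it cannot advance. Its $2n$ states form a single cycle. We write a state as a word of $n$ letters, called a \emph{room of width $n$}, whose $i$-th letter records:
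\begin{itemize}
\item whether $i=1$ (an \emph{initial} letter), and whether $i=n$ (a \emph{final} letter);
\item the parity of $i$ and the parity of $n$;
\item whether the particle is to the left of cell $i$, to the right of it, here and pointing left, or here and pointing right.
\end{itemize}
There are at most $64$ letters. List the rooms of width $n$ in the order of the motion as $w_{n,1},\ldots,w_{n,2n}$, ending with the state where the particle is in cell $1$ and points left. The \emph{successor} of $w_{n,t}$ is $w_{n,t+1}$, with $t$ taken modulo $2n$. Rooms have two local properties.
\begin{enumerate}
\item[(R1)] Each letter of the successor is determined, by a rule independent of $n$, from the letter in the same cell and its neighbors within the room.
\item[(R2)] Suppose that each pair of adjacent letters of $v_1\ldots v_{n+1}$ occurs in some concatenation of rooms, and that the initial letters are exactly $v_1$ and $v_{n+1}$. Then $v_1\ldots v_n$ is a room.
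\end{enumerate}
The first is clear. For the second, a letter is final exactly when the next is initial, so $v_n$ is the only final letter of $v_1\ldots v_n$. Along this word the first parity starts odd and alternates; the second is constant and equals the first at $v_n$. The last field must read ``right'' some number of times, ``here'' once, and then ``left'' to the end, because an initial letter never reads ``left'' and a final letter never reads ``right''.

\subsection{The potential}

Number the letters by integers $s\in[1,64]$, and code the letter $s$ by the binary word
\[
110\,\epsilon\,0^s\,1\,0^{65-s}
\]
of length $\ell=70$. For an initial letter $\epsilon\in\{0,1\}$ is arbitrary and is called a \emph{free bit}; otherwise $\epsilon=0$. A code word ends in $0$ and contains $11$ only at its start. Hence distinct occurrences of code words never overlap.

Let $e_1,e_2$ be the first two basis vectors of $\mathbb Z^d$. A \emph{row} is a line parallel to $e_1$, and ``above'' means translated by $e_2$. A \emph{legal pair} consists of a row filled with a bi-infinite concatenation of coded rooms and, above it, the row of their coded successors. The free bits of both rows are arbitrary. Given $x\in\{0,1\}^{\mathbb Z^d}$, call a site $u$
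\begin{itemize}
\item \emph{bad}, if the pattern of $x$ on $u+\{ie_1+je_2:|i|\le2\ell,\ j=0,1\}$ occurs in no legal pair;
\item a \emph{door}, if a code of an initial letter begins at $u$;
\item a \emph{turn}, if it is a door whose letter reads ``here and pointing left''.
\end{itemize}
We use the locally constant potential
\[
\varphi=-\mathbf 1_{\{0\text{ is a turn}\}}-3\cdot\mathbf 1_{\{0\text{ is bad}\}}.
\]

\begin{lem}\label{lem:local}
The following hold in every configuration $x$.
\begin{enumerate}
\item[(a)] Distinct occurrences of coded rooms are disjoint.
\item[(b)] If $u$ is neither bad nor a free bit, then $x_{u+e_2}$ is a fixed function of the window $(x_{u+ie_1})_{|i|\le2\ell}$.
\item[(c)] If $u,u'$ are consecutive doors in a row and the segment $[u,u')$ has no bad site, then this segment is a coded room, and the segment above it codes the successor.
\end{enumerate}
\end{lem}

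\begin{proof}
(a) Overlapping rooms share a code word. From it, each extends left to the nearest initial letter and right to the nearest final letter, so they coincide.

(b) The window contains the code word covering $u$ and the two adjacent code words. By (R1) these determine the letter above in any legal pair, and hence every bit of its code that is not free.

(c) If a code word begins at a site that is not bad, then another follows it immediately, and the two letters are adjacent in some concatenation of rooms. Apply this repeatedly, starting from $u$. As code words do not overlap, we arrive exactly at $u'$, and (R2) shows that $[u,u')$ is a coded room. The argument for (b), applied at each of its sites, identifies the segment above.
\end{proof}

\subsection{Selection of the width}

For an invariant measure $\mu$, let $p_n$ be the probability that a coded room of width $n$ begins at the origin. By lemma \ref{lem:local}(a), $q_n=\ell np_n$ is the probability that such a room covers the origin, and $\sum_nq_n\le1$.

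\begin{lem}\label{lem:lower2}
For every integer $N\ge2$, some invariant measure $\nu$ satisfies $P_N(\nu)\ge1/(2\ell N)$.
\end{lem}

\begin{proof}
Fill each row whose second coordinate is $t$ with codes of $w_{N,t}$, beginning at the multiples of $\ell N$, with independent fair free bits. Average over translations modulo $\ell Ne_1$ and $2Ne_2$ to get an invariant measure $\nu$. There are no bad sites, turns have density $1/(2\ell N^2)$, and $h(\nu)\ge1/(\ell N)$.
\end{proof}

\begin{lem}\label{lem:upper2}
For $\beta\ge2$, every invariant measure $\mu$ satisfies
\[
P_\beta(\mu)\le\sum_{n\ge1}p_n\Big(1-\frac\beta{2n}\Big)+2^{1-\beta}.
\]
\end{lem}

\begin{proof}
Let $\rho$, $\theta$ and $\tau$ be the probabilities that the origin is bad, a door and a turn, respectively. By Poincar\'e recurrence, almost surely every door $u$ has a next door $u'$ in its row. Call $u$ \emph{spoiled} if $[u,u')$ contains a bad site. Sending a spoiled door to the first such site is injective and commutes with translations. So the origin is a spoiled door with probability at most $\rho$, and lemma \ref{lem:local}(c) gives
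\begin{equation}\label{eq:doors}
\theta\le\sum_np_n+\rho.
\end{equation}

Let $p_{n,t}$ be the probability that a code of $w_{n,t}$ begins at the origin, and $s_{n,t}$ the probability that this happens with the origin spoiled. Lemma \ref{lem:local}(c) and invariance under $e_2$ give $p_{n,t+1}\ge p_{n,t}-s_{n,t}$. Iterating, $p_{n,2n}\ge p_{n,t}-\sum_{j}s_{n,j}$ for every $t$. Average over the $2n$ values of $t$, and sum over $n$. Since a code of $w_{n,2n}$ begins with a turn and $\sum_{n,j}s_{n,j}\le\rho$, we obtain
\begin{equation}\label{eq:turns}
\tau\ge\sum_np_{n,2n}\ge\sum_n\frac{p_n}{2n}-\rho.
\end{equation}

Next, reveal the sites of a large cube in order of increasing second coordinate. The chain rule shows that $h(\mu)$ is at most the conditional entropy of $x_{e_2}$ given $(x_{ie_1})_{|i|\le2\ell}$. Revealing also whether the origin is bad costs at most $H(\rho)=-\rho\log\rho-(1-\rho)\log(1-\rho)$. After that, by lemma \ref{lem:local}(b), the bit $x_{e_2}$ is known unless the origin is bad or a free bit. Free bits have the same density as doors, so
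\begin{equation}\label{eq:entropy}
h(\mu)\le H(\rho)+\rho+\theta.
\end{equation}

Substituting \eqref{eq:doors}--\eqref{eq:entropy} into $P_\beta(\mu)=h(\mu)-\beta\tau-3\beta\rho$ gives
\[
P_\beta(\mu)\le\sum_np_n\Big(1-\frac\beta{2n}\Big)+H(\rho)-(2\beta-2)\rho.
\]
Finally, $2\beta-2\ge\beta$, and by concavity of the logarithm $H(\rho)-\beta\rho\le\log(1+2^{-\beta})\le2^{1-\beta}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:multi}]
Let $\mu_N$ be any equilibrium state at an integer $\beta=N\ge2$, and let the $q_n$ refer to it. Combining lemmas \ref{lem:lower2} and \ref{lem:upper2} and multiplying by $2\ell N$,
\[
1\le\sum_nq_n\Big(1-\Big(1-\frac Nn\Big)^2\Big)+4\ell N2^{-N}.
\]
For $n\ne N$ we have $|1-N/n|\ge1/(N+1)$, and these $n$ have total weight at most $1-q_N$. The sum is therefore at most $1-(1-q_N)/(N+1)^2$, whence
\[
1-q_N\le4\ell N(N+1)^22^{-N}\longrightarrow0.
\]
Let $U$ be the open and closed set of configurations in which the origin is covered by the code of a letter recording an even width. Then $\mu_N(U)\ge q_N$ for even $N$, and $\mu_N(U)\le1-q_N$ for odd $N$. So $(\mu_N)$ does not converge.
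\end{proof}

Like the argument of \cite{CH}, this one concerns only shift-invariant states. The question about general Gibbs states raised there can be asked of the present model.

\begin{problem*}
For the potential of this section, does every family of Gibbs states, shift-invariant or not, diverge as $\beta\to+\infty$?
\end{problem*}

\end{document}
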